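# Femtoscopy with a decaying $D^*$: bound-state feed-down in the $DD^*$ and $D\bar D^*$ correlations for $T_{cc}$ and $X(3872)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $DD^*$ and $D\bar D^*$ correlation functions for a $D^*$ that is reconstructed from its decay products. The result does not reduce to the standard coupled-channel formula when the $D^*$ width goes to zero, because bound states decay into the measured final state. For an isoscalar molecular $T_{cc}$, this feed-down raises the $D^0D^{*+}$ correlation at threshold by a factor of about four. In the zero-range and narrow-width limits, we prove that the mass-integrated correlation exceeds unity at every momentum below the $D^+D^{*0}$ threshold, for all source sizes from 1 to 6 fm. The suppression in large sources, regarded so far as the signature of the bound state, thus becomes an enhancement. An exact lower bound confirms the reversal at the physical $D^*$ widths. We propose a shift of the reconstructed $D^*$ mass as an alternative signature.

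## 1 Introduction

The $T_{cc}$ [1] and the $X(3872)$ lie within a fraction of an MeV of the $DD^*$ and $D\bar D^*$ thresholds. Momentum correlations in high-energy collisions give access to the interactions in these channels. Kamiya, Hyodo and Ohnishi [2] computed the correlations with the Koonin-Pratt-Lednický-Lyuboshitz-Lyuboshitz (KPLLL) formula [3] and complex Gaussian potentials. They found that an enhancement for small sources turns into a suppression for large ones, as expected for a shallow bound state. The $D^0D^{*+}$ measurement proposed for ALICE 3 relies on this inversion [4].

Later studies developed a momentum-space formulation [5] and the inverse problem [6]. The most recent ones include a compact component of the $T_{cc}$ [7] and both $C$ parities of isovector $D\bar D^*$ pairs [8]. Vector-meson widths have been included in the loop functions, through a complex mass [7] or a spectral function [9]. In these calculations the wave function is evaluated at a single energy, fixed by the relative momentum and the nominal masses.

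An experiment, however, counts as a $D^{*+}$ any $D^0\pi^+$ pair within a mass window set by the resolution [10]. The half-width of this window is of order 1 MeV, while the $T_{cc}$ is bound by only 0.36 MeV. A decay $T_{cc}\to D^0D^0\pi^+$ can therefore be recorded as a $D^0D^{*+}$ pair of small relative momentum. The corresponding effect on the $X(3872)$ line shape is well known [11–13]. In particular, Stapleton and Braaten [12] took into account that subthreshold decays are identified as $D^{*0}\bar D^0$ pairs. In femtoscopy, Mrówczyński's sum rule [14] relates the depletion of the correlation to the pairs lost to the bound state. To our knowledge, the return of these pairs through the decay of a constituent has not been included in the correlation function.

Here we include it, and show that it reverses the predicted large-source signal of the $T_{cc}$. Section 2 gives the general formula and its closed form for short-range forces. Section 3 applies it to the $T_{cc}$ and the $X(3872)$, and Sect. 4 summarizes the results and their limitations. The proofs are in the appendices. All numbers are direct evaluations of the closed formulas in the text.

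## 2 Method

We describe the relative motion by the coupled-channel Hamiltonian

$$
H_{ij}=\Big(\frac{p^2}{2\mu}+\Delta_i-\frac{i}{2}\Gamma_i\Big)\delta_{ij}+V_{ij}. \tag{1}
$$

Here $\Delta_i$ is the threshold energy, with $\Delta_1=0$ the lowest, and $\Gamma_i>0$ is the width of the $D^*$ in channel $i$. We assume that the $D^*$ decays at a constant rate, independently of its partner, and that its decay products do not rescatter. The short-range potential $V$ is hermitian for the $T_{cc}$. For the $X(3872)$ it has an absorptive part, which describes decays such as $J/\psi\,\pi\pi$. As in Ref. [2], pairs are emitted incoherently, with unit weight in each channel, from the source $S(r)=e^{-r^2/4R^2}/(4\pi R^2)^{3/2}$.

Let $\boldsymbol q$ be the relative momentum between the $D$ and the system of decay products, and let $\varepsilon_i=\Delta_i+q^2/2\mu$. If the invariant mass of the decay products is $m_{D^*}+\delta m$, the total energy is $E=\varepsilon_i+\delta m$. For a pair emitted in channel $j$ at separation $\boldsymbol r$, the amplitude of this final state is an integral over the decay time:

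$$
-i\sqrt{\frac{\Gamma_i}{2\pi}}\int_0^\infty\! dt\,e^{iEt}\langle \boldsymbol q,i|e^{-iHt}|\boldsymbol r,j\rangle
=\sqrt{\frac{\Gamma_i}{2\pi}}\,\langle \boldsymbol q,i|G(E)|\boldsymbol r,j\rangle ,
$$

where $G=(E-H)^{-1}$. For $\boldsymbol r=0$ this expression is familiar from $t\bar t$ production at threshold [15]. We remove the last free propagator and define

$$
\begin{aligned}
\Psi_{ij}(E;\boldsymbol r)&=(E-\varepsilon_i+i\Gamma_i/2)\,\langle \boldsymbol q,i|G(E)|\boldsymbol r,j\rangle\\
&=\delta_{ij}e^{-i\boldsymbol q\cdot\boldsymbol r}+\langle \boldsymbol q,i|VG(E)|\boldsymbol r,j\rangle ,
\end{aligned} \tag{2}
$$

$$
\|\Psi_i(E)\|^2=\sum_j\int d^3r\,S(r)\,|\Psi_{ij}(E;\boldsymbol r)|^2 . \tag{3}
$$

Let $A(\delta m)$ be the probability that a $D^*$ of true mass $m_{D^*}+\delta m$ passes the selection. Dividing the accepted yield by its value for $V=0$, we obtain the correlation function

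$$
C_i(q)=\frac{\int d\delta m\,A(\delta m)L_i(\delta m)\,\|\Psi_i(\varepsilon_i+\delta m)\|^2}{\int d\delta m\,A(\delta m)L_i(\delta m)},
\qquad
L_i(\delta m)=\frac{\Gamma_i/2\pi}{\delta m^2+\Gamma_i^2/4}. \tag{4}
$$

The KPLLL function $C_i^{\rm KP}$ is $\|\Psi_i(\varepsilon_i)\|^2$ at $\Gamma_j=0$.

One might expect Eq. (4) to approach $C_i^{\rm KP}$ for small widths. This fails if a hermitian $V$ supports a bound state. Let its energy be $-B$, its normalized wave function $\psi_j(\boldsymbol r)$, and its channel probabilities $X_j$. When all widths go to zero at fixed ratios, we find (Appendix A)

$$
C_i(q)\to C_i^{\rm KP}(q)+\frac{A(-B-\varepsilon_i)}{A(0)}\,C_i^B(q), \tag{5}
$$

$$
C_i^B(q)=\beta_i\,P_B\,|\tilde\psi_i(q)|^2,\qquad
\beta_i=\frac{\Gamma_i}{\Gamma_B},\qquad
P_B=\sum_j\int d^3r\,S\,|\psi_j|^2 . \tag{6}
$$

Here $\tilde\psi_i$ is the Fourier transform of $\psi_i$, and $\Gamma_B=\sum_jX_j\Gamma_j$ is the width of the bound state. The feed-down $C_i^B$ depends only on ratios of widths, since the bound state eventually decays however long it lives. It satisfies $\sum_i\int d^3q\,C_i^B/(2\pi)^3=P_B$, so it returns exactly the pairs assigned to the bound state in the sum rule of Ref. [14].

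At finite widths there is an exact lower bound (Appendix B). For $A=1$, $E_0=\varepsilon_i+i\Gamma_i/2$, and any $E_1\ne E_0$ in the upper half plane,

$$
C_i(q)\ge\|\Psi_i(E_0)\|^2+\frac{2\Gamma_i\,{\rm Im}E_1}{|E_1-E_0|^2}\,\|\Psi_i(E_1)-\Psi_i(E_0)\|^2 . \tag{7}
$$

This also holds for absorptive $V$. For hermitian $V$ and $E_1=-B+i\Gamma_B/2$, it becomes an equality in the limit (5).

Both exotic states are much larger than the range of the potentials of Ref. [2], so we evaluate these formulas for a zero-range interaction. With the $s$-wave amplitudes $f_{ij}(E)$, Eq. (2) becomes

$$
\Psi_{ij}=\delta_{ij}e^{-i\boldsymbol q\cdot\boldsymbol r}+f_{ij}(E)\frac{e^{-\kappa_jr}}{r},
\qquad
\kappa_j=\sqrt{2\mu(\Delta_j-E)-i\mu\Gamma_j}, \tag{8}
$$

with ${\rm Re}\,\kappa_j>0$. Let $W(x)=e^{x^2}{\rm erfc}(x)$. Using $4\pi\int_0^\infty dr\,S\,e^{-kr}=W(kR)/2R^2$, we get

$$
\begin{aligned}
\|\Psi_i\|^2=1&+{\rm Re}\Big[f_{ii}\,\frac{W(\kappa_iR-iqR)-W(\kappa_iR+iqR)}{2iqR^2}\Big]\\
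&+\sum_j\frac{|f_{ij}|^2}{2R^2}\,W(2R\,{\rm Re}\,\kappa_j).
\end{aligned} \tag{9}
$$

This extends the Lednický-Lyuboshitz formula [16] off the $D^*$ mass shell.

For the $T_{cc}$, channels 1 and 2 are $D^0D^{*+}$ and $D^+D^{*0}$. Unless stated otherwise we keep only the $I=0$ interaction, as in Ref. [2]. Then

$$
f_{ij}=(-1)^{i+j}f,\qquad
f=\frac{1}{\kappa_1+\kappa_2-\gamma_1-\gamma_2},\qquad
\gamma_j=\sqrt{2\mu(B+\Delta_j)} . \tag{10}
$$

The bound state is $\psi_j=\pm Ne^{-\gamma_jr}/(\sqrt{4\pi}\,r)$, with $N^2=2\gamma_1\gamma_2/(\gamma_1+\gamma_2)$ and $X_j=N^2/2\gamma_j$.

We use $B=0.36$ MeV [1], $\mu=967.5$ MeV, $\Delta_2=1.41$ MeV, $\Gamma_1=83.4$ keV [17] and $\Gamma_2=55$ keV [18]. These give

$$
\gamma_1=26.39\ {\rm MeV},\quad \gamma_2=58.52\ {\rm MeV},\quad N^2=36.38\ {\rm MeV},
$$

$$
X_1=0.689,\quad \Gamma_B=74.6\ {\rm keV},\quad \beta_1=1.118,\quad \beta_2=0.738 .
$$

Channel 2 opens at $q_{\rm th}=52.23$ MeV. The scattering length is $f(0)=(-7.02+1.83i)$ fm. It agrees with the empirical value $(-7.16+1.85i)$ fm [1] that was the input of Ref. [2]. The $D^*$ widths thus account for the absorption described there by a complex potential.

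## 3 Results

We begin with the $DD^*$ sector in the narrow-width limit, with $A=1$. For $q\le q_{\rm th}$, set $z=2qR$, $\kappa=(q_{\rm th}^2-q^2)^{1/2}$ and $\eta=\gamma_1+\gamma_2-\kappa$. Then $f=-1/(\eta+iq)$, and Eqs. (9) and (6) give

$$
C_1^{\rm KP}=1+\frac{|f|^2}{2R^2}\Big[e^{-z^2}+W(2\kappa R)-\frac{4\eta R}{\sqrt\pi}F_1(z)\Big],
\qquad
F_1(z)=\int_0^1dt\,e^{-z^2(1-t^2)}, \tag{11}
$$

$$
C_i^B=\frac{\beta_iN^4\,[W(2\gamma_1R)+W(2\gamma_2R)]}{2R^2\,(q^2+\gamma_i^2)^2}. \tag{12}
$$

**Table 1.** Correlation functions at $q=0$ in the narrow-width limit, without and with the feed-down. The last column is the mean $D^{*+}$ mass shift of Eq. (16).

| $R$ [fm] | $C_1^{\rm KP}$ | $C_1$ | $C_2^{\rm KP}$ | $C_2$ | $\langle\delta m\rangle$ [MeV] |
|---|---|---|---|---|---|
| 1 | 23.4 | 102 | 3.02 | 5.17 | −0.28 |
| 2 | 4.03 | 18.6 | 1.03 | 1.43 | −0.28 |
| 3 | 1.38 | 6.45 | 0.80 | 0.94 | −0.28 |
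| 5 | 0.51 | 1.77 | 0.78 | 0.81 | −0.26 |

The KPLLL values in Table 1 show the inversion with source size found in Ref. [2]. In the $D^0D^{*+}$ channel, however, the feed-down is the larger contribution for every $R$, and it removes the inversion. In the $D^+D^{*0}$ channel the suppression survives.

The reversal extends over the whole elastic region. In Appendix C we prove that

$$
\boxed{\,C_1^{\rm KP}(q)+C_1^B(q)>1\quad\text{for}\quad 0\le q\le q_{\rm th},\quad 1\ {\rm fm}\le R\le6\ {\rm fm}.\,} \tag{13}
$$

This covers the source sizes from $pp$ to central PbPb collisions considered in Ref. [2]. For a window $|\delta m|<w$, the feed-down is accepted when $B+q^2/2\mu<w$. The enhancement (13) then applies to $q<35$ MeV for $w=1$ MeV, and to the whole interval for $w\ge1.8$ MeV.

Since $\Gamma_1/B\simeq0.23$ is not very small, we also test the reversal at the physical widths. We take $R=5$ fm and $q=0$, and use Eq. (7) with $E_1=-B+i\Gamma_B/2$. The required values, in MeV, are:

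| | $\kappa_1$ | $\kappa_2$ | $1/f$ |
|---|---|---|---|
| $E_0$ | $8.98-8.98i$ | $52.25-1.28i$ | $-23.68-10.26i$ |
| $E_1$ | $26.55-2.88i$ | $58.53-1.07i$ | $0.17-3.95i$ |

Equation (9) gives $\|\Psi_1(E_0)\|^2=1-1.153+0.981=0.828$. The scattered waves have norms $0.99$ at $E_0$ and $5.14$ at $E_1$, and the prefactor in Eq. (7) is $0.0480$. The triangle inequality then yields

$$
C_1(0)\ge0.828+0.0480\,(5.14-0.99)^2\simeq1.65 . \tag{14}
$$

Keeping the widths in the amplitude but fixing the $D^*$ at its nominal mass gives instead $\|\Psi_1(0)\|^2=0.74$. A complex $D^*$ mass in the loop function therefore misses the effect.

A window of $\pm1$ MeV changes Eq. (14) little. For real $|E|>1$ MeV, Eq. (10) gives $|f|<7.22$ fm, so that $\|\Psi_1\|^2\le(1+|f|/R)^2<6$. This region carries a fraction $0.027$ of the weight $L_1$. Removing it from the numerator and denominator of Eq. (4) leaves $C_1(0)>1.5$.

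The reversal does not require the $I=1$ interaction to vanish. Consider any zero-range amplitude with a bound state at $-B$, possibly including a compact component. In the narrow-width limit we keep only the $j=1$ term of Eq. (3), since the others are nonnegative. With the real scattering length $a=f_{11}(0)$,

$$
\begin{aligned}
C_1(0)&\ge1+\frac{2a}{\sqrt\pi R}+\frac{a^2}{2R^2}+\frac{2\beta_1X_1^2\,W(2\gamma_1R)}{(\gamma_1R)^2}\\
&\ge1-\frac2\pi+\frac{2\beta_1X_1^2\,W(2\gamma_1R)}{(\gamma_1R)^2},
\end{aligned} \tag{15}
$$

where the second line is the minimum over $a$. At $R=5$ fm this exceeds unity whenever $\beta_1X_1^2>0.41$, whatever the scattering length. The isoscalar molecule has $\beta_1X_1^2=0.53$. A mostly compact state does not meet the condition, and we make no claim of a reversal in that case.

A virtual state also produces an enhancement. The sign of $C_1-1$ therefore no longer distinguishes it from a bound state, but the reconstructed $D^*$ mass does. In the limit (5), scattering pairs lie at $\delta m=0$ and feed-down pairs at $\delta m=-B-q^2/2\mu$. If the window contains both, then

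$$
\langle\delta m\rangle=-\Big(B+\frac{q^2}{2\mu}\Big)\frac{C_1^B}{C_1},
\qquad
C_1^{\rm KP}=C_1\Big(1+\frac{\langle\delta m\rangle}{B+q^2/2\mu}\Big). \tag{16}
$$

For the $T_{cc}$ the shift at threshold is about $-0.27$ MeV and depends little on $R$ (Table 1). For a virtual state it vanishes in the same limit. An unbiased detector resolution does not change the mean if the window contains the smeared peaks, so the two components need not be resolved. The second relation recovers from data the function computed in Refs. [2, 5–7]. Such a correction is needed before the inverse analysis of Ref. [6] can be applied.

Finally we turn to the $X(3872)$. A recent analysis places its pole at $E_X=(-160-125i)$ keV relative to the $D^0\bar D^{*0}$ threshold [19]. The narrow-width limit is not appropriate here, but Eq. (7) still holds. We keep only the neutral $C=+$ channel, with $f(E)=1/[\kappa_1(E)-\kappa_1(E_X)]$ as in Ref. [11], $\mu=966.6$ MeV and a $D^{*0}$ width of 55 keV. For $q=0$ and $E_1=E_X^*$ we have $f(E_0)=(-7.88+8.88i)$ fm and $f(E_1)=(1.04+15.32i)$ fm. The prefactor in Eq. (7) is $0.392$, and the coefficient of the leading small-source term obeys

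$$
\lim_{R\to0}2R^2C(0)\ge|f(E_0)|^2+0.392\,|f(E_1)-f(E_0)|^2\simeq188\ {\rm fm}^2 . \tag{17}
$$

At the nominal $D^*$ mass the same amplitude gives $139\ {\rm fm}^2$. The prescription $|a|^2=1/(2\mu|E_X|)$ of Ref. [2] gives $99\ {\rm fm}^2$ for this pole. Both underestimate the mass-integrated correlation.

## 4 Summary

We have extended the KPLLL formula to a $D^*$ observed through its decay products. Bound states that decay through a constituent add a term that survives at zero width and introduces no new source parameter. For a molecular $T_{cc}$ this term dominates the $D^0D^{*+}$ correlation at low momentum. It turns the predicted suppression in large sources into an enhancement, Eqs. (13)–(15), and shifts the reconstructed $D^*$ mass, Eq. (16).

Equations (4)–(7) hold for finite-range potentials, but the numbers and Eq. (13) use the zero-range limit. Range corrections and the short-distance ambiguity of the source [20] matter most near $R=1$ fm. For the $X(3872)$ we have omitted the charged channel and the $C=-$ interaction.

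The Hamiltonian (1) also omits the three-body cut of pion exchange, the energy dependence of the $D^*$ width, and the interference between the two final $D$ mesons. The last two can be estimated for the $T_{cc}$ from the tree-level decay amplitude [21]. At $q=0$ the pion momentum is $k=37.8$ MeV, compared with $k_0=39.0$ MeV for a free $D^{*+}$. At fixed $\Gamma_B$ the feed-down is multiplied by

$$
\Big(\frac{k}{k_0}\Big)^3\Big[1+\frac{m_D}{m_D+m_\pi}\,\frac{\gamma_1^2}{k^2+\gamma_1^2}\Big]^2\simeq1.5 .
$$

Using the pole width of 48 keV [1] for $\Gamma_B$ would raise it further. These estimates are not part of the proofs, but they indicate that Table 1 understates the effect. A comparison with data will require a three-body calculation that includes the experimental treatment of the second $D^0\pi^+$ combination.

## Appendix A: Narrow-width limit

Replace $\Gamma_j$ by $\lambda\Gamma_j$. Let $A$ be bounded and continuous at $0$ and $-B-\varepsilon_i$, with $A(0)>0$. Let $V$ be hermitian, bounded and exponentially decreasing. We assume that at $\lambda=0$ there is one nondegenerate bound state, no threshold resonance, and no eigenvalue at $E\ge0$. Choose a small interval $I$ around $-B$ with closure in $E<0$.

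*Outside $I$.* Write $V=v_1v_2$ with both factors exponentially decreasing, and let $G_0$ be the resolvent for $V=0$. Then

$$
VG=v_1(1-v_2G_0v_1)^{-1}v_2G_0 .
$$

The kernel of $G_0$ is $-\mu e^{-\kappa_j|\boldsymbol r-\boldsymbol r'|}/(2\pi|\boldsymbol r-\boldsymbol r'|)$. Hence $v_2G_0v_1$ and $v_2G_0S^{1/2}$ are Hilbert-Schmidt operators, uniformly bounded and continuous for ${\rm Re}\,\kappa_j\ge0$. The operator norm of $v_2G_0v_1$ tends to zero as $|E|\to\infty$, by the standard high-energy estimate for the Born series [22].

By our spectral assumption, $1-v_2G_0v_1$ is invertible at $\lambda=0$ for every real $E\neq-B$. It follows that, outside $I$ and for small $\lambda$, $\|\Psi_i(E)\|$ is uniformly bounded and jointly continuous in $E$ and $\lambda$. Since $L_i$ tends to a delta function, this region contributes $A(0)C_i^{\rm KP}$ to the numerator of Eq. (4). The denominator tends to $A(0)$.

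*Inside $I$.* Perturbation theory for an isolated eigenvalue gives

$$
G(E)=\frac{|\psi\rangle\langle\psi|+O(\lambda)}{E+B+i\lambda\Gamma_B/2+O(\lambda^2)}+O(1).
$$

The Schrödinger equation gives $\langle\boldsymbol q,i|V|\psi\rangle=-(B+\varepsilon_i)\tilde\psi_i(q)$. On $I$ we have $L_i=\lambda\Gamma_i/[2\pi(E-\varepsilon_i)^2]+O(\lambda^3)$. The square of the pole term therefore contributes

$$
\int_IdE\,\frac{A(E-\varepsilon_i)\,\lambda\Gamma_i}{2\pi(E-\varepsilon_i)^2}\,
\frac{(B+\varepsilon_i)^2\,|\tilde\psi_i|^2P_B}{(E+B)^2+\lambda^2\Gamma_B^2/4}
\;\longrightarrow\;
A(-B-\varepsilon_i)\,\frac{\Gamma_i}{\Gamma_B}\,|\tilde\psi_i|^2P_B .
$$

The cross term is $O(\lambda|\ln\lambda|)$ and the regular term is $O(\lambda)$. This proves Eq. (5). The same argument with $A$ replaced by $\delta m\,A$ in the numerator, for a finite window, gives Eq. (16).

The integration used only that $\Psi_i$ is bounded and continuous away from a simple pole. It therefore applies directly to the zero-range form (8). For Eq. (10), at $\lambda=0$, $1/f$ vanishes on the real axis only at $-B$, and it grows at large $|E|$. Near the pole, $f\simeq-(N^2/2\mu)/(E+B+i\lambda\Gamma_B/2)$, which reproduces Eq. (12).

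## Appendix B: Lower bound at finite width

For hermitian or absorptive $V$, one has $\|G(E)\|\le2/\min_j\Gamma_j$ when ${\rm Im}E\ge0$. The source is bounded and $V^\dagger|\boldsymbol q,i\rangle$ is square integrable. Thus $\Psi_i(E)$ is analytic and bounded in the closed upper half plane, in the norm (3). The same holds for the zero-range amplitudes used in Eqs. (14) and (17), because there ${\rm Im}(1/f)<0$, $f\to0$ at infinity, and $\|e^{-\kappa r}/r\|^2\le1/2R^2$.

Closing the contour in the upper half plane gives $\int dE\,L_i(E-\varepsilon_i)\Psi_i(E)=\Psi_i(E_0)$. For $A=1$, Eq. (4) therefore splits into a squared mean and a variance:

$$
C_i=\|\Psi_i(E_0)\|^2+\frac{\Gamma_i}{2\pi}\int dE\,\|\Phi(E)\|^2,
\qquad
\Phi(E)=\frac{\Psi_i(E)-\Psi_i(E_0)}{E-E_0}.
$$

The function $\Phi$ is analytic in the upper half plane and falls as $1/|E|$. Cauchy's formula and the Cauchy-Schwarz inequality give

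$$
\|\Phi(E_1)\|^2=\Big\|\int\frac{dE}{2\pi i}\,\frac{\Phi(E)}{E-E_1}\Big\|^2
\le\frac{1}{4\pi\,{\rm Im}E_1}\int dE\,\|\Phi(E)\|^2 .
$$

Combining the two relations proves Eq. (7).

## Appendix C: Absence of suppression

Let $x=2\kappa R$, $s=2\gamma_1R$ and $\eta_0=\gamma_1+\gamma_2-q_{\rm th}=32.68$ MeV. We first show that the coupled-channel term of Eq. (11) compensates the growth of $\eta$ with $q$. Since $1-t^2\ge1-t$ on $[0,1]$ and $1-e^{-u}\le2u/(2+u)\le\sqrt{u/2}$,

$$
z^2F_1(z)\le1-e^{-z^2}\le\min\Big(1,\frac{z}{\sqrt2}\Big)\le\frac{x+\sqrt{x^2+z^2}}{x+\sqrt{x^2+2}} .
$$

Using $2R(\eta-\eta_0)=z^2/(x+\sqrt{x^2+z^2})$, we obtain

$$
\frac{4(\eta-\eta_0)R}{\sqrt\pi}F_1(z)\le\frac{2}{\sqrt\pi\,(x+\sqrt{x^2+2})}<W(x). \tag{C.1}
$$

The last inequality holds for all $x\ge0$ (Eq. 7.1.13 of Ref. [23]).

Next, $q^2+\gamma_1^2=\gamma_2^2-\kappa^2$ implies $|f|^{-2}=2(\gamma_1+\gamma_2)(\gamma_2-\kappa)$. Hence

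$$
(q^2+\gamma_1^2)|f|^2=\frac{\gamma_2+\kappa}{2(\gamma_1+\gamma_2)}\le\frac{\gamma_1^2}{\eta_0^2}, \tag{C.2}
$$

because the middle expression is largest at $q=0$. Inserting Eqs. (C.1) and (C.2) into Eqs. (11) and (12) gives

$$
C_1^{\rm KP}+C_1^B-1>\frac{2\eta_0|f|^2}{\sqrt\pi R}\,D(z),
\qquad
D(z)=\alpha e^{-z^2}+\frac{h}{z^2+s^2}-F_1(z),
$$

with

$$
\alpha=\frac{0.71}{s},\qquad h=2.29\,s\,[W(s)+W(2.22s)] .
$$

The constants have been rounded in the direction that lowers $D$. Indeed, $\sqrt\pi\gamma_1/2\eta_0>0.71$ and $\gamma_2/\gamma_1<2.22$, and $\sqrt\pi\beta_1N^4\eta_0/2\gamma_1^3>2.29$ for $\beta_1\ge1.1$.

We claim that $D(z)\ge0$ for all $z$ provided

$$
hg_2\ge\tfrac13,\qquad \alpha+hg_1\ge1, \tag{C.3}
$$

where $g_1=\int_0^1e^{-s^2v}dv$ and $g_2=\int_0^1(1-v)e^{-s^2v}dv$.

To see this, substitute $v=1-t^2$ in $F_1$. Then $D(z)=\int_0^\infty e^{-z^2v}\,dM(v)$, where

$$
M(v)=h\,\frac{1-e^{-s^2v}}{s^2}-1+
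\begin{cases}\sqrt{1-v},&v<1,\\ \alpha,&v\ge1.\end{cases}
$$

For $z>0$, two integrations by parts give $D=z^4\int_0^\infty e^{-z^2v}M_2(v)\,dv$, with $M_2(v)=\int_0^vM$.

On $[0,1)$ the function $M$ is concave and $M(0)=0$, so it can change sign only from positive to negative. The minimum of $M_2$ on $[0,1]$ is therefore at an end point, where $M_2(0)=0$ and $M_2(1)=hg_2-\frac13\ge0$. For $v\ge1$, $M$ increases from $M(1)=\alpha+hg_1-1\ge0$. Thus $M_2\ge0$ everywhere and $D\ge0$. The case $z=0$ follows by continuity.

It remains to check Eq. (C.3) for $0.26\le s\le1.61$, which contains $1\le R\le6$ fm. The function $h$ increases with $s$, because $sW(s)=\frac{2}{\sqrt\pi}\int_0^\infty e^{-2u-u^2/s^2}du$ does. The functions $\alpha$, $g_1$ and $g_2$ decrease. On each subinterval it thus suffices to take $h$ at the left end and the others at the right end:

| $s$ | $h\ge$ | $\alpha\ge$ | $g_1\ge$ | $g_2\ge$ | $hg_2\ge$ | $\alpha+hg_1\ge$ |
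|---|---|---|---|---|---|---|
| [0.26, 0.70] | 0.798 | 1.014 | 0.790 | 0.427 | 0.340 | 1.64 |
| [0.70, 1.30] | 1.344 | 0.546 | 0.482 | 0.306 | 0.411 | 1.19 |
| [1.30, 1.61] | 1.616 | 0.440 | 0.356 | 0.248 | 0.400 | 1.01 |

Both conditions hold on every subinterval, which proves Eq. (13).
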